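\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Density of $s$-harmonic functions]{A short proof of the density\\
of $s$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dipierro, Savin and
Valdinoci that compactly supported functions which are $s$-harmonic in~$B_1$
are dense in~$C^k(\overline{B_1})$. The proof consists in differentiating one
explicit solution with respect to a parameter.

The approximating functions are smooth, are supported in any prescribed
ball~$B_R$ with~$R>1$, and are $s$-harmonic in~$B_1$ along every line.
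\end{abstract}

\maketitle

\section{Introduction}

A uniform limit of harmonic functions is harmonic. Dipierro, Savin and
Valdinoci~\cite{DSV} discovered that, for the fractional Laplacian, convergence
in a ball imposes no constraint at all: every smooth function on the closed
ball is a limit of functions that are $s$-harmonic in its interior.

The purpose of this note is to prove their theorem by a direct computation.
The idea is that each ball carries an explicit $s$-harmonic function which
vanishes outside it, and that small displacements of one ball already generate
a dense space.

Throughout, $n\ge1$, $s\in(0,1)$ and, omitting the normalizing constant,
$$ (-\Delta)^s u(x):=\int_{\R^n}\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{n+2s}}\,dy.$$
For~$\theta\in S^{n-1}$ we also use the one-dimensional operator
$$ L_\theta u(x):=\int_0^{\infty}
\frac{2u(x)-u(x+t\theta)-u(x-t\theta)}{t^{1+2s}}\,dt.$$
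If~$u\in C^\infty_c(\R^n)$, polar coordinates give
\begin{equation}\label{POLAR}
(-\Delta)^s u(x)=\int_{S^{n-1}}L_\theta u(x)\,d\theta.
\end{equation}

\begin{theorem}\label{MAIN}
Let~$k\ge0$ be an integer and let~$R>1$. For every~$f\in C^k(\overline{B_1})$
and every~$\epsilon>0$ there is~$u\in C^\infty_c(B_R)$ with
$$ (-\Delta)^s u=0\ \text{ in }B_1
\qquad\text{and}\qquad \|f-u\|_{C^k(B_1)}\le\epsilon.$$
Moreover, $u$ can be chosen so that
\begin{equation}\label{LINES}
L_\theta u=0\ \text{ in }B_1\quad\text{for every }\theta\in S^{n-1}.
\end{equation}
\end{theorem}

Here, as in~\cite{DSV}, the elements of~$C^k(\overline{B_1})$ are the
restrictions of $C^k$ functions defined near~$\overline{B_1}$, and~$u$ is
extended by zero outside~$B_R$. Since~$C^\infty_c(B_R)\subset
H^s(\R^n)\cap C^s(\R^n)$, Theorem~\ref{MAIN} contains
\cite[Theorem~1.1]{DSV}, where~$R$ may depend on~$f$ and~$\epsilon$.
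\medskip

Several proofs of the density are known. The original one solves a Dirichlet
problem, finds the boundary behavior of the solution from the Poisson kernel,
and blows it up. It then shows by contradiction that finitely many derivatives
of an $s$-harmonic function can be prescribed at a point, and concludes by
rescaling. One-dimensional accounts of this method are given in~\cite{BV,V}.
The one in~\cite{V} avoids the blow-up by starting from~$(x+t)_+^s$, but gives
up the compact support.

Ghosh, Salo and Uhlmann~\cite{GSU} argue by duality, using unique continuation
and the regularity theory of the fractional Dirichlet problem. They showed that
any~$R>1$ is admissible, and their method also covers general domains and
potentials. It was made quantitative in~\cite{RS}.

The work closest to ours is the short paper of Krylov~\cite{K}. He
differentiates the Riesz kernel with respect to its pole and then, through
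series and integrals whose convergence rests on a separate estimate, reaches
all powers of the distance and finally the Gaussians. As he points out, this
gives approximating functions that decay at infinity, rather than compactly
supported ones.
\medskip

We take from~\cite{K} the observation that derivatives with respect to a
parameter stay in the closure of the space of solutions, as well as the use of
mollification to obtain smooth solutions. As in~\cite{DSV}, the argument
succeeds because no derivative of a non-integer power vanishes. Our building
block, the function~$(1-|x|^2)_+^{s-1}$, is a classical $s$-harmonic function in
the unit ball, see~\cite{H,B,A}. The fact that it solves the equation along each
line can be found in~\cite[Section~2]{KR}.

What appears to be new is the family of balls in~\eqref{FAMILY}, for which the
derivatives in the parameter are exactly the monomials, up to a fixed weight
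and a change of variable. This gives density and compact support at once, in
every dimension. No Dirichlet problem, regularity theory, unique continuation,
duality or blow-up is involved, and none of the results cited above is used in
the proof.
\medskip

Property~\eqref{LINES}, which we have not seen in earlier density results,
requires no extra work. It implies that the same function~$u$ solves
$$\int_{S^{n-1}}L_\theta u\,d\mu(\theta)=0\quad\text{in }B_1$$
for every finite measure~$\mu$ on the sphere. Thus a single approximation
serves all the symmetric stable operators of order~$2s$.
\medskip

The argument has three steps:
\begin{itemize}
\item Fix~$\rho\in(1,R)$ and let~$h(x):=\rho^2-|x|^2$. For small~$a\in\R^n$, the
function~$(h(x)+a\cdot x)_+^{s-1}$ is $s$-harmonic near~$\overline{B_1}$ and
supported in~$B_R$.
\item Its derivatives in~$a$ at~$a=0$ are nonzero multiples
of~$h^{s-1}\,(x/h)^\beta$, where~$\beta$ runs over all multi-indices.
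\item The map~$x\mapsto x/h(x)$ is a diffeomorphism, so these functions span a
dense space by the Weierstrass Theorem.
\end{itemize}

Section~\ref{PRE} contains the Weierstrass Theorem in~$C^k$ and the computation
behind the first step. The other two steps are carried out in
Section~\ref{MOVE}.

\section{Preliminary facts}\label{PRE}

We begin with polynomial approximation. The proof is Weierstrass' classical
one, also used in~\cite{DSV}, and is included for completeness.

\begin{lemma}\label{WEI}
If~$g\in C^k_c(\R^n)$ and~$M>0$, then~$g$ is a limit of polynomials
in~$C^k(B_M)$.
\end{lemma}

\begin{proof}
Let~$G_t(z):=(\pi t)^{-n/2}e^{-|z|^2/t}$ and~$|\alpha|\le k$. As~$t\to0^+$, the
functions $D^\alpha(G_t*g)=G_t*D^\alpha g$ converge uniformly to~$D^\alpha g$.
For fixed~$t$, the Taylor polynomials~$Q_j$ of~$G_t$ converge to~$G_t$ locally
uniformly. Since~$g$ has compact support, $Q_j*g$ is a polynomial, and
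$D^\alpha(Q_j*g)=Q_j*D^\alpha g\to G_t*D^\alpha g$ uniformly in~$B_M$.
\end{proof}

Next we introduce the explicit solutions. For a ball~$B=B_r(p)$, let
$$ w_B(x):=\big(r^2-|x-p|^2\big)_+^{s-1},$$
where~$t_+^{s-1}$ means~$t^{s-1}$ if~$t>0$ and~$0$ if~$t\le0$. This function is
smooth in~$B$, and it belongs to~$L^1(\R^n)$ because~$s>0$.

\begin{lemma}\label{BALL}
For every~$x\in B$ and~$\theta\in S^{n-1}$ we have~$L_\theta w_B(x)=0$.
\end{lemma}

\begin{proof}
Set~$m:=(r^2-|x-p|^2)^{1/2}$ and~$b:=(p-x)\cdot\theta/m$, so that
$$ w_B(x\pm mt\theta)=m^{2s-2}\,(1\pm2bt-t^2)_+^{s-1}.$$
These functions of~$t$ are integrable, and smooth near~$t=0$. Hence the integral
defining~$L_\theta w_B(x)$ converges absolutely, and
\begin{equation}\label{LIM}
m^2L_\theta w_B(x)=\lim_{T\to\infty}\Big(\frac{T^{2s}}{s}-I_+-I_-\Big),
\quad
I_\pm:=\int_{1/T}^\infty\frac{(1\pm2bt-t^2)_+^{s-1}}{t^{1+2s}}\,dt.
\end{equation}
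Let~$\ell:=\sqrt{1+b^2}$ and substitute~$\sigma=t^{-1}\pm b$ in~$I_\pm$. Then
$$ \sigma>-\ell,\qquad 1\pm2bt-t^2=t^2(\sigma^2-\ell^2),\qquad
t^{-3}\,dt=-(\sigma\mp b)\,d\sigma,$$
and therefore, for large~$T$,
$$ I_\pm=\int_\ell^{T\pm b}(\sigma^2-\ell^2)^{s-1}(\sigma\mp b)\,d\sigma.$$
Adding the two integrals, we find
$$ I_++I_-=\frac{(T^2+2bT-1)^s+(T^2-2bT-1)^s}{2s}
-b\int_{T-b}^{T+b}(\sigma^2-\ell^2)^{s-1}\,d\sigma.$$
The last integral is~$O(T^{2s-2})$, and
$$(T^2\pm2bT-1)^s=T^{2s}\pm2sb\,T^{2s-1}+O(T^{2s-2}).$$
So~$I_++I_-=T^{2s}/s+O(T^{2s-2})$. Since~$s<1$, the limit in~\eqref{LIM} is
zero.
\end{proof}

From now on~$k$ and~$R>1$ are fixed. We denote by~$V$ the closure
in~$C^k(\overline{B_1})$ of the restrictions of the
functions~$u\in C^\infty_c(B_R)$ that satisfy~\eqref{LINES}. It is a closed
linear subspace and, in view of~\eqref{POLAR}, Theorem~\ref{MAIN} is the
statement that~$V=C^k(\overline{B_1})$. We say that a function defined on a
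larger set belongs to~$V$ if its restriction to~$\overline{B_1}$ does.

The singularity of~$w_B$ on~$\partial B$ is removed by mollification:

\begin{corollary}\label{MOLL}
If~$\overline{B_1}\subset B$ and~$\overline B\subset B_R$, then~$w_B\in V$.
\end{corollary}

\begin{proof}
Write~$w:=w_B$ and let~$\eta_\delta\in C^\infty_c(B_\delta)$ be a standard
mollifier. For small~$\delta$ we have~$\overline{B_{1+2\delta}}\subset B$
and~$\eta_\delta*w\in C^\infty_c(B_R)$. If~$x\in B_1$ and~$\theta\in S^{n-1}$,
then
$$ \int_{B_\delta}\eta_\delta(y)\,\big|2w(x-y)-w(x-y+t\theta)-w(x-y-t\theta)\big|
\,dy\le C_\delta\min\{t^2,1\}.$$
Indeed, this follows from Taylor's formula if~$0<t\le\delta$, and
from~$w\in L^1(\R^n)$ if~$t>\delta$. So Fubini's Theorem applies, and
Lemma~\ref{BALL} gives
$$ L_\theta(\eta_\delta*w)(x)
=\int_{B_\delta}\eta_\delta(y)\,L_\theta w(x-y)\,dy=0.$$
Finally, $\eta_\delta*w\to w$ in~$C^k(\overline{B_1})$ as~$\delta\to0^+$,
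because~$w$ is smooth near~$\overline{B_1}$.
\end{proof}

\section{Moving the ball and proof of Theorem~\ref{MAIN}}\label{MOVE}

Fix~$\rho\in(1,R)$ and set, for~$x\in B_\rho$,
$$ h(x):=\rho^2-|x|^2\qquad\text{and}\qquad\Phi(x):=\frac{x}{h(x)}.$$
The heart of the proof is the following result.

\begin{theorem}\label{POLY}
For every polynomial~$P$ on~$\R^n$, the function~$h^{s-1}\,(P\circ\Phi)$ belongs
to~$V$.
\end{theorem}

\begin{proof}
For~$a\in\R^n$, let
\begin{equation}\label{FAMILY}
W(a,x):=\big(\rho^2-|x|^2+a\cdot x\big)_+^{s-1}.
\end{equation}
Completing the square shows that~$W(a,\cdot)=w_B$ for the ball~$B$ with
center~$a/2$ and radius~$(\rho^2+|a|^2/4)^{1/2}$. For~$a$ in a small open
neighborhood~$U$ of the origin, this ball satisfies the assumptions of
Corollary~\ref{MOLL}, and so~$W(a,\cdot)\in V$.

The function~$W$ is smooth in a neighborhood of~$U\times\overline{B_1}$. Hence
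the difference quotients in~$a$ of~$W$, and of each of its derivatives, converge
in~$C^k(\overline{B_1})$. As~$V$ is a closed linear space, induction on~$|\beta|$
gives~$D^\beta_aW(a,\cdot)\in V$ for every~$a\in U$ and every
multi-index~$\beta$. At~$a=0$ we have, for~$x\in\overline{B_1}$,
$$ D^\beta_aW(0,x)=c_\beta\,x^\beta\,h(x)^{s-1-|\beta|}
=c_\beta\,h(x)^{s-1}\,\Phi(x)^\beta,
\qquad c_\beta:=\prod_{j=1}^{|\beta|}(s-j),$$
with~$c_0=1$. Since~$c_\beta\ne0$, the claim holds for all monomials, and
therefore for all polynomials.
\end{proof}

For~$s=1$ all the constants~$c_\beta$ with~$\beta\ne0$ would vanish, in agreement
with the failure of the density result for the classical Laplacian.

It only remains to change variable.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Extending~$f$ and multiplying by a cutoff, we may assume
that~$f\in C^k_c(B_\rho)$. The map~$\Phi$ is a smooth diffeomorphism
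of~$B_\rho$ onto~$\R^n$, with inverse
$$ \Phi^{-1}(z)=\frac{2\rho^2z}{1+\sqrt{1+4\rho^2|z|^2}},$$
and it sends~$B_1$ onto~$B_M$, where~$M:=1/(\rho^2-1)$.
Thus~$g:=(h^{1-s}f)\circ\Phi^{-1}$ lies in~$C^k_c(\R^n)$. For every
polynomial~$P$, the chain and product rules give
$$ \big\|f-h^{s-1}(P\circ\Phi)\big\|_{C^k(B_1)}
=\big\|h^{s-1}\big((g-P)\circ\Phi\big)\big\|_{C^k(B_1)}
\le C\,\|g-P\|_{C^k(B_M)},$$
with~$C$ depending only on~$n$, $s$, $k$ and~$\rho$. By Lemma~\ref{WEI}, the
right-hand side can be made arbitrarily small. Since~$V$ is closed,
Theorem~\ref{POLY} yields~$f\in V$.
\end{proof}

The proof also gives a formula for~$u$. If~$P(z)=\sum_\beta\lambda_\beta z^\beta$
is chosen so that the error above is less than~$\epsilon$, one can take
$$ u=\sum_\beta\frac{\lambda_\beta}{c_\beta\,\tau^{|\beta|}}
\sum_{\gamma\le\beta}(-1)^{|\beta|-|\gamma|}\binom{\beta}{\gamma}\,
\eta_\delta*W(\tau\gamma,\cdot),$$
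choosing first~$\tau>0$ and then~$\delta>0$ sufficiently small.

\end{document}
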